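\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathbf A}
\newcommand{\ep}{\varepsilon}
\newcommand{\cover}{\bar\sigma}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\inum}{\operatorname{int}}
\newcommand{\lcm}{\operatorname{lcm}}

\title[Positivity and adjunction for punctured curves]{A short proof of positivity and adjunction for punctured pseudoholomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Siefring's positivity theorem and adjunction formula for punctured pseudoholomorphic curves in $4$-dimensional cobordisms, in their original generality. The proof uses neither an asymptotic formula nor exponential convergence of the ends. An area comparison shows that the difference of two ends cannot decay faster than exponentially, and rescaling then exhibits an eigenvector of the asymptotic operator as a subsequential limit. The sharp winding bounds, including the spectral covering term, follow from linear relations which pass to this limit.
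\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we reprove the two central results of Siefring's intersection theory \cite[Theorems 2.2 and 2.3]{sie11}: positivity of the generalized intersection number, and the adjunction formula. For closed curves the corresponding statements go back to Gromov \cite{gr} and rest on the local theory of McDuff \cite{mcd} and of Micallef and White \cite{mw}. For punctured curves the new difficulty lies at infinity. Two ends approaching the same periodic orbit might meet infinitely often, and intersections can be lost along the ends during a homotopy. Kriener \cite{kr} and Hutchings \cite{hut} studied the intersections created by displacing an end, and Siefring obtained the general theorems by proving sharp lower bounds for their number.

His proof depends on the separate paper \cite{sie08}, which extends the analysis of Hofer, Wysocki and Zehnder \cite{hwz1}. There the difference of two ends is written as $e^{\kappa s}(e(t)+r(s,t))$, where $e$ is an eigenvector of the asymptotic operator and all derivatives of $r$ decay exponentially. For the adjunction formula one also uses an expansion of a single end in several eigenvectors, and a computation with their covering numbers. Wendl's book \cite{wen} takes the same route and quotes the asymptotic analysis. We know of no proof of the full theorems which avoids it.

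Our aim is to show that a much weaker statement suffices, and that it has a short proof. If $h\not\equiv0$ is the difference of two ends, we need only that
\begin{equation}\label{e:weak}
c_l\,h(s_l,\cdot)\longrightarrow e\quad\text{uniformly}
\end{equation}
for \emph{some} sequences $s_l\to\infty$ and $c_l>0$ and some eigenvector $e$ with negative eigenvalue. There are two reasons. The winding of $h(s,\cdot)$ is monotone in $s$, so one sequence determines it. Also, any linear relation among the translates of $h$ in $t$ is inherited by $e$, and such relations do the work of the expansions. The only serious obstacle to \eqref{e:weak} is superexponential decay of $h$, which we exclude by comparing the area of an annulus with that of its preimage.

The statements and the invariants in them are Siefring's. The translation of winding numbers into intersection numbers and the final global count follow \cite{hut,sie11}. Writing an end as a graph is standard; see for instance Hutchings and Taubes \cite[Section 2]{ht}. So is rescaling a decaying solution to obtain a solution of the linearized equation; compare \cite{sim,hwz1}. The area comparison is close in spirit to the use of degree theory and logarithmic Jacobian integrals by Kangasniemi and Onninen \cite{ko1,ko2} in the study of quasiregular values. Our contribution is the reduction to \eqref{e:weak} and the direct proof of \eqref{e:weak}.

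\section{Background and main results}

\subsection{Hamiltonian structures and asymptotic operators}

A \emph{stable Hamiltonian structure} on a closed oriented $3$-manifold $M$ consists of a $1$-form $\lambda$ and a closed $2$-form $\omega$ with $\lambda\wedge\omega>0$ and $\ker\omega\subset\ker d\lambda$. Put $\xi=\ker\lambda$, and let $X$ be the vector field in $\ker\omega$ with $\lambda(X)=1$. We assume that all periodic orbits of $X$ are nondegenerate.

Throughout, $(W,J)$ is a smooth almost complex $4$-manifold which, outside a compact set, consists of two possibly empty ends $\R^\pm\times M^\pm$ over such manifolds. On these ends $J$ is invariant under translation of the $\R$-coordinate $a$, sends $\partial_a$ to $X$, and restricts to an $\omega$-compatible complex structure on $\xi$.

A \emph{simple orbit} is an embedding $\gamma:\R/\Z\to M^\pm$ with $\dot\gamma=\tau X(\gamma)$ for a constant $\tau$ with $\pm\tau>0$. Thus we traverse orbits in the negative end backwards, where \cite{sie11} uses negative multiplicities. Orbits in $M^+$ and in $M^-$ are always regarded as different. For each simple orbit we fix one parametrization and a unitary trivialization $\Phi$ of $\gamma^*\xi$, and we write $\gamma^m(t)=\gamma(mt)$ for $m\ge1$.

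The \emph{asymptotic operator} of $\gamma$ is $\A\eta=-J(\nabla_t\eta-\tau\nabla_\eta X)$, for any symmetric connection $\nabla$. In the trivialization it reads
\[
\A=-i\partial_t-S(t),
\]
with $S(t)$ a real symmetric matrix of period $1$. Let $\A_m$ denote $\A$ acting on functions $\R/m\Z\to\C$. After rescaling $t$, this is $1/m$ times the asymptotic operator of $\gamma^m$. It is self-adjoint on $L^2$ with domain $H^1$ and compact resolvent, and nondegeneracy means that its kernel is trivial. Its eigenvectors solve a linear ODE and so vanish nowhere. We write $\wind_m$ for the winding number of a loop $\R/m\Z\to\C\setminus\{0\}$. We use the following linear fact from \cite[Section 3]{hwz2}.

\begin{itemize}
\item[(S)] The winding of an eigenvector of $\A_m$ depends only on the eigenvalue and is a nondecreasing function of it. For each integer, the eigenspaces with that winding have total real dimension $2$. If $\alpha(\gamma^m)$ is the winding for the largest negative eigenvalue, then the Conley--Zehnder index $\mu^\Phi(\gamma^m)$ is $2\alpha(\gamma^m)$ or $2\alpha(\gamma^m)+1$.
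\end{itemize}

\subsection{Pseudoholomorphic curves}

By a \emph{curve} we mean a $J$-holomorphic map $u:\dot\Sigma=\Sigma\setminus\Gamma\to W$, nonconstant on each component, where $\Sigma$ is a closed Riemann surface and $\Gamma$ is finite, subject to the following condition. Near each $z\in\Gamma$ there are holomorphic coordinates $(s,t)\in[R,\infty)\times\R/\Z$ in which $u$ approaches $(m_z\tau s,\gamma_z(m_zt))$ in $C^1$ as $s\to\infty$, for some simple orbit $\gamma_z$ and integer $m_z\ge1$. Curves are therefore proper maps. We abbreviate
\[
\alpha_z=\alpha(\gamma_z^{m_z}),\qquad \cover_z=\gcd(m_z,\alpha_z).
\]
Two curves have \emph{no common components} if no component of one has the same image as a component of the other. A connected curve is \emph{simple} if it does not factor through another curve by a holomorphic map of degree at least $2$.

As in the closed case, we need the classical interior theory \cite{mcd,mw}; see also \cite[Appendix E]{ms} and \cite[Appendix B]{wen}. Let $u$ and $v$ be nonconstant $J$-holomorphic maps defined near points $p$ and $q$.

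\begin{itemize}
\item[(L1)] Near $p$ we have $u=u_0\circ\phi$, where $\phi$ is holomorphic, $\phi(p)=0$, and $u_0$ is an injective $J$-holomorphic disk, immersed away from $0$. We call the germ of $u_0$, up to biholomorphic reparametrization, the \emph{branch} of $u$ at $p$.
\item[(L2)] If $u(p)=v(q)$, then either the two branches agree, or $(p,q)$ is an isolated intersection and has positive local index.
\item[(L3)] If $u$ is injective near $p$ and $du(p)=0$, there is an integer $\delta(u;p)\ge1$ with the following property. On a small disk about $p$, the map $u$ has arbitrarily $C^1$-small compactly supported perturbations which are immersions with exactly $\delta(u;p)$ double points, all transverse and positive. They are holomorphic for $C^0$-small perturbations of $J$ supported near $u(p)$.
\end{itemize}

We write $\inum(u,v)$ for the algebraic intersection number. The \emph{self-intersection index} $\delta(u)$ is the sum of $\delta(u;p)$ over the singular points, plus the sum of the local indices over unordered pairs $p\ne q$ with $u(p)=u(q)$.

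\subsection{Main results}

We recall the invariants of \cite{sie11}. As we check in Section~\ref{ss:graphs}, an end asymptotic to $\gamma^m$ can be parametrized as
\begin{equation}\label{e:graph}
(s,t)\longmapsto\bigl(\tau s,\ \exp_{\gamma(t)}\Phi(t)f(s,t)\bigr),\qquad f:[R,\infty)\times\R/m\Z\to\C.
\end{equation}
Its \emph{push-off} is obtained by replacing $f$ with $f+\ep$ for a small $\ep>0$.

Let $u$ and $v$ be curves with punctures $\Gamma$ and $\Gamma'$. Let $v_\ep$ be the result of pushing off all ends of $v$, using a cutoff function. For small $\ep$ the \emph{relative intersection number} $i^\Phi(u,v)=\inum(u,v_\ep)$ is independent of $\ep$ and the cutoff, by homotopy invariance of intersection numbers. For $z\in\Gamma$ and $w\in\Gamma'$ put
\[
\Omega(z,w)=m_zm_w\max\Bigl\{\frac{\alpha_z}{m_z},\frac{\alpha_w}{m_w}\Bigr\}\quad\text{if }\gamma_z=\gamma_w,
\]
and $\Omega(z,w)=0$ otherwise. The \emph{generalized intersection number} is the homotopy invariant
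\[
[u]*[v]=i^\Phi(u,v)+\sum_{(z,w)\in\Gamma\times\Gamma'}\Omega(z,w).
\]

Suppose that the ends at $z$ and $w$ are disjoint once $R$ is large. Then $i_\infty(z,w)$ denotes the intersection number of the first with a sufficiently small push-off of the second. If the end at $z$ is embedded once $R$ is large, $i_\infty(z)$ denotes its intersection number with a sufficiently small push-off of itself. The \emph{asymptotic intersection indices} are
\begin{align}
\delta_\infty(z,w)&=i_\infty(z,w)+\Omega(z,w),\label{e:d2}\\
\delta_\infty(z)&=\tfrac12\bigl[i_\infty(z)+(m_z-1)\alpha_z-\cover_z+1\bigr],\label{e:d1}
\end{align}
and their totals are
\[
\delta_\infty(u,v)=\sum_{(z,w)\in\Gamma\times\Gamma'}\delta_\infty(z,w),\qquad
\delta_\infty(u)=\sum_{z\in\Gamma}\delta_\infty(z)+\frac12\sum_{\substack{z,w\in\Gamma\\ z\ne w}}\delta_\infty(z,w).
\]
That these are defined and nonnegative is the substance of the two theorems.

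\begin{theorem}[Siefring]\label{t:pos}
Let $u$ and $v$ be curves with no common components. Then they have finitely many intersections, $\delta_\infty(u,v)$ is defined and is a nonnegative integer, and
\[
[u]*[v]=\inum(u,v)+\delta_\infty(u,v).
\]
Hence $[u]*[v]\ge\inum(u,v)\ge0$, and $[u]*[v]=0$ exactly when the curves are disjoint and $\delta_\infty(u,v)=0$.
\end{theorem}

Let $c_1^\Phi(u^*TW)$ be the first Chern number relative to the complex frame $(X,\Phi\cdot1)$ on the ends. Put
\[
\mu(u)=2c_1^\Phi(u^*TW)+\sum_{z\in\Gamma}\mu^\Phi(\gamma_z^{m_z}),\qquad \cover(u)=\sum_{z\in\Gamma}\cover_z,
\]
and let $\Gamma_{\rm odd}$ be the set of punctures with odd Conley--Zehnder index. By (S),
\begin{equation}\label{e:mu}
\tfrac12\mu(u)-\tfrac12\#\Gamma_{\rm odd}=c_1^\Phi(u^*TW)+\sum_{z\in\Gamma}\alpha_z.
\end{equation}

\begin{theorem}[Siefring]\label{t:adj}
Let $u$ be a connected simple curve. Then it has finitely many singular and double points, $\delta_\infty(u)$ is defined and is a nonnegative integer, and
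\[
[u]*[u]-\tfrac12\mu(u)+\tfrac12\#\Gamma_{\rm odd}+\chi(\Sigma)-\cover(u)=2\bigl[\delta(u)+\delta_\infty(u)\bigr].
\]
Hence the left side is nonnegative, and it vanishes exactly when $u$ is an embedding and $\delta_\infty(u)=0$.
\end{theorem}

\subsection{Overview}

All of the analysis is in Sections~\ref{ss:graphs} and~\ref{ss:limit}, where we prove \eqref{e:weak}. The winding bounds are derived in Section~\ref{ss:wind} and converted into intersection numbers in Section~\ref{ss:infty}. Section~\ref{s:global} contains the global count. Besides (S), (L1)--(L3) and elementary differential topology, we use only the interior $L^p$ estimate and regularity for linear Cauchy--Riemann operators \cite[Appendix B]{ms}. No result of \cite{sie08}, \cite{sie11} or \cite{hwz1} is used.

\section{Local intersection numbers at punctures}

\subsection{Ends as graphs}\label{ss:graphs}

Fix a simple orbit $\gamma$ and a small disk $\DD\subset\C$ about $0$. The map
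\[
\R^2\times\DD\to\R\times M^\pm,\qquad (s,t,\zeta)\mapsto\bigl(\tau s,\exp_{\gamma(t)}\Phi(t)\zeta\bigr)
\]
covers a tube around $\R\times\gamma$, with deck group generated by $t\mapsto t+1$. The pullback of the cylindrical structure, still called $J$, is independent of $s$ and is standard along $\zeta=0$.

An end asymptotic to $\gamma^m$ lifts to $\R\times\R/m\Z\times\DD$. After its coordinates are rescaled by $m$, the lift is $(s,t,0)+o(1)$ in $C^1$. Its first two components thus form a diffeomorphism between neighborhoods of $s=+\infty$ in $\R\times\R/m\Z$. This gives \eqref{e:graph}, where $f$ is smooth, $f\to0$ in $C^1$ as $s\to\infty$, and the graph of $f$ has $J$-invariant tangent planes.

We call any function with these properties a \emph{strand of period $m$}. We regard it as a function on $[R,\infty)\times\R$ and increase $R$ whenever convenient. Periods are always positive integers. If $f$ is a strand, so is its translate
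\[
(Tf)(s,t)=f(s,t+1).
\]
Below, $|dh|^2=|h_s|^2+|h_t|^2$.

\begin{lemma}\label{l:diff}
Let $f\ne g$ be strands of period $k$, and let $h=f-g$. The zeros of $h$ are isolated and have positive degree, and
\begin{equation}\label{e:diff}
|h_s-\A h|\le\rho(s)\bigl(|h|+|dh|\bigr),\qquad\text{where }\rho(s)\to0\text{ as }s\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Apply (L2) to the two graphs. The set of nonisolated zeros of $h$ is then open as well as closed, so it is empty. The degree of an isolated zero is the local intersection index of the graphs, so it is positive.

Write $J$ in blocks $J_{11},J_{12},J_{21},J_{22}$ with respect to $\R^2\oplus\C$, and write $J\partial_s=\tau X=(b\,\partial_t,Y)$. These coefficients are functions of $(t,\zeta)$. At $\zeta=0$ we have $b=1$, $Y=0$, $J_{12}=0$ and $J_{22}=i$. Computing $\A$ with the flat connection of the coordinates $(t,\zeta)$ gives $\A=-i\partial_t+i\,D_\zeta Y(t,0)$.

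The vector $J(\partial_s,f_s)=(b\,\partial_t+J_{12}f_s,\ Y+J_{22}f_s)$ is tangent to the graph of $f$. Hence
\[
F(t,f,df):=-i\bigl[Y+J_{22}f_s-df(b\,\partial_t+J_{12}f_s)\bigr]=0,
\]
with coefficients evaluated at $(t,f)$, and likewise for $g$. The function $F$ is smooth and periodic in $t$. Its derivative at $(f,df)=0$ is
\[
(h,dh)\longmapsto-i\bigl[D_\zeta Y(t,0)h+ih_s-h_t\bigr]=h_s-\A h.
\]
Since $f$ and $g$ tend to $0$ in $C^1$, the mean value theorem gives \eqref{e:diff}.
\end{proof}

\subsection{Eigenvectors as subsequential limits}\label{ss:limit}

The next lemma excludes superexponential decay.

\begin{lemma}\label{l:area}
Let $h:[R,\infty)\times\R/k\Z\to\C$ be smooth and nowhere zero on the circle $s=R$. Suppose that for some constant $C$,
\begin{equation}\label{e:qr}
|h_s+ih_t|\le\tfrac12|dh|+C|h|.
\end{equation}
Then there are $r,K>0$ such that $\max_t|h(s,t)|\ge re^{-K(s-R)}$ for all $s\ge R$.
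\end{lemma}

\begin{proof}
Multiplying $h$ by a power of $e^{2\pi it/k}$ leaves $|h|$ unchanged and preserves \eqref{e:qr}, with a larger $C$. So we may assume that $\wind_kh(R,\cdot)=1$. From \eqref{e:qr} we get
\begin{equation}\label{e:jac}
\det dh=\tfrac12\bigl(|dh|^2-|h_s+ih_t|^2\bigr)\ge-C^2|h|^2.
\end{equation}

Put $r=\min_t|h(R,t)|$. Fix $s_1>R$ and put $r_1=\max_t|h(s_1,t)|$; we may assume $r_1<r$. Let $Z=[R,s_1]\times\R/k\Z$, and let $E\subset Z$ be the set where $\det dh<0$. If $r_1<|y|<r$, the loop $h(R,\cdot)$ winds once around $y$ and the loop $h(s_1,\cdot)$ does not wind around it. So $h|_Z$ has degree $-1$ over $y$, and if $y$ is a regular value it has a preimage in $E$. Sard's theorem, the area formula and \eqref{e:jac} now give
\[
2\pi\log\frac r{r_1}=\int_{r_1<|y|<r}\frac{d^2y}{|y|^2}\le\int_E\frac{|\det dh|}{|h|^2}\,ds\,dt\le C^2k\,(s_1-R).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:limit}
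Let $f\ne g$ be strands of period $k$, and let $h=f-g$. There are an eigenvector $e$ of $\A_k$ with negative eigenvalue and sequences $s_l\to\infty$, $c_l>0$ such that $c_lh(s_l,\cdot)\to e$ uniformly. For all large $s$, the loop $h(s,\cdot)$ is nowhere zero and $\wind_kh(s,\cdot)=\wind_ke$.
\end{proposition}

We call such an $e$ a \emph{limit eigenvector} of $h$, and write $\wind_kh$ for its winding.

\begin{proof}
By Lemma~\ref{l:diff} we can increase $R$ so that Lemma~\ref{l:area} applies. Let $H(n)$ be the maximum of $|h|$ on $\{s\ge n\}$, which is attained because $h\to0$. Since $H(n)\ge re^{-K(n-R)}$, there are infinitely many integers $n$ with $H(n)\le e^{K+1}H(n+1)$. For each of them choose $a_n\ge n+1$ with $\max_t|h(a_n,t)|=H(n+1)$, and put
\[
h_n(s,t)=\frac{h(a_n+s,t)}{H(n+1)},\qquad s\ge-1.
\]
Then $|h_n|\le e^{K+1}$ and $\max_t|h_n(0,t)|=1$.

Let $\beta(s)$ be a cutoff function with compact support in $(-1,\infty)$, and put $\eta=\beta h_n$. By \eqref{e:diff} we have $|\eta_s+i\eta_t|\le o(1)|d\eta|+O(1)$ uniformly as $n\to\infty$. The term $o(1)|d\eta|$ can be absorbed in the Calder\'on--Zygmund estimate
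\[
\|d\eta\|_{L^4}\le c\bigl(\|\eta_s+i\eta_t\|_{L^4}+\|\eta\|_{L^4}\bigr),
\]
so $h_n$ is bounded in $W^{1,4}_{\rm loc}$. A subsequence converges on $\{s>-1\}$, weakly in $W^{1,4}_{\rm loc}$ and locally uniformly, to a bounded function $h_\infty$ with $h_\infty(0,\cdot)\not\equiv0$. By \eqref{e:diff} it solves $\partial_sh_\infty=\A h_\infty$, so it is smooth.

Expand $h_\infty(0,\cdot)=\sum_\kappa e_\kappa$ with $e_\kappa\in\ker(\A_k-\kappa)$. By self-adjointness, the corresponding components of $h_\infty(s,\cdot)$ are $e^{\kappa s}e_\kappa$. As $h_\infty$ is bounded and $0$ is not an eigenvalue, only negative $\kappa$ occur. Let $\kappa_0$ be the largest one which occurs, and put $e=e_{\kappa_0}$. By dominated convergence,
\[
\sum_{\kappa<\kappa_0}(1+\kappa^2)\,e^{2(\kappa-\kappa_0)s}\,\|e_\kappa\|^2_{L^2}\longrightarrow0\qquad\text{as }s\to\infty.
\]
Thus $e^{-\kappa_0s}h_\infty(s,\cdot)\to e$ in $H^1$, and hence uniformly. If $n(l)$ tends to infinity fast enough along our subsequence, then $e^{-\kappa_0l}h_{n(l)}(l,\cdot)\to e$ uniformly. This is the first assertion.

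Since $e$ vanishes nowhere, for large $l$ the loops $h(s_l,\cdot)$ vanish nowhere and all have winding $\wind_ke$. The zeros of $h$ between any two of these circles therefore have total degree $0$. Each has positive degree, so there are none.
\end{proof}

\subsection{Asymptotic winding numbers}\label{ss:wind}

For a divisor $d$ of $k$, let
\[
P_d=\frac dk\sum_{j=0}^{k/d-1}T^{jd}
\]
be the averaging projection from functions of period $k$ onto functions of period $d$. These projections commute with each other, with $T$ and with $\A$. They are continuous under uniform convergence.

\begin{lemma}\label{l:pair}
Let $f\ne g$ be strands of periods $m$ and $n$, and let $k=\lcm(m,n)$. Then
\[
\wind_k(f-g)\le k\max\Bigl\{\frac{\alpha(\gamma^m)}m,\frac{\alpha(\gamma^n)}n\Bigr\}.
\]
\end{lemma}

\begin{proof}
The operator $(1-P_m)(1-P_n)$ annihilates $f-g$, so it annihilates a limit eigenvector $e$. Hence $P_me$ and $P_ne$ are not both zero; say $P_me\ne0$. Then $P_me$ is an eigenvector of both $\A_k$ and $\A_m$, with the same negative eigenvalue as $e$. By (S),
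\[
\wind_ke=\wind_kP_me=\frac km\wind_mP_me\le\frac km\,\alpha(\gamma^m).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:self}
Let $f$ be a strand of minimal period $m$. Put $\alpha=\alpha(\gamma^m)$, $\cover=\gcd(m,\alpha)$, and $\ell_j=\wind_m(f-T^jf)$ for $0<j<m$. Then
\begin{equation}\label{e:defect}
\sum_{j=1}^{m-1}(\alpha-\ell_j)-(\cover-1)
\end{equation}
is nonnegative and even.
\end{lemma}

\begin{proof}
Let $e_j$ be a limit eigenvector of $h_j=f-T^jf$. Its eigenvalue is negative, so $\ell_j\le\alpha$.

Put $d=m/\cover$. The eigenvectors of $\A_d$ with winding $\alpha/\cover$ span a plane, and they are eigenvectors of $\A_m$ with winding $\alpha$. By the dimension count in (S), every eigenvector of $\A_m$ with winding $\alpha$ lies in this plane, and so is fixed by $P_d$. If $d$ divides $j$, however, then $P_dh_j=0$ and hence $P_de_j=0$. So $\ell_j\le\alpha-1$ for these $\cover-1$ values of $j$. This proves nonnegativity.

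The identity $T^jh_{m-j}=-h_j$ gives $\ell_j=\ell_{m-j}$. If $m$ is odd, the terms of the sum in \eqref{e:defect} pair off and $\cover$ is odd, so \eqref{e:defect} is even. If $m$ is even, the same identity says that $h_{m/2}$ changes sign after half a period, so $\ell_{m/2}$ is odd. Then \eqref{e:defect} has the parity of $\alpha-\gcd(m,\alpha)$, which is even.
\end{proof}

\subsection{Local intersection theory at infinity}\label{ss:infty}

Ends with $\gamma_z\ne\gamma_w$ eventually lie in disjoint tubes, and then $\delta_\infty(z,w)=0$. The remaining cases are as follows.

\begin{proposition}\label{p:infty}
Let the ends at $z$ and $w$ be asymptotic to $\gamma^m$ and $\gamma^n$, with strands $f$ and $g$.
\begin{enumerate}
\item If $f\ne T^jg$ for all $j$, then the ends are disjoint for large $R$, and $\delta_\infty(z,w)=\delta_\infty(w,z)$ is a nonnegative integer.
\item If $m$ is the minimal period of $f$, then the end at $z$ is embedded for large $R$, and $\delta_\infty(z)$ is a nonnegative integer.
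\end{enumerate}
\end{proposition}

\begin{proof}
(1) Points $(s,t)$ and $(s',t')$ of the two ends have the same image exactly when $s=s'$, $t'-t\in\Z$ and $f(s,t)=g(s,t')$. The pairs $(t,t')\in\R/m\Z\times\R/n\Z$ with $t'-t\in\Z$ form the circles $t'=t+j$, for $0\le j<\gcd(m,n)$. Each circle is parametrized by $t\in\R/k\Z$, where $k=\lcm(m,n)$. So the intersections of the ends are the zeros of the functions $h_j=f-T^jg$ on $[R,\infty)\times\R/k\Z$. By Proposition~\ref{p:limit} there are none when $R$ is large.

In the same way, intersections with the push-off are the zeros of the functions $h_j-\ep$, and the local index is the degree of the zero. If $0<\ep<\min_t|h_j(R,t)|$, then $h_j-\ep$ has winding $\wind_kh_j$ at $s=R$. For large $s$ it is close to $-\ep$ and has winding $0$. Therefore
\[
i_\infty(z,w)=-\sum_{j=0}^{\gcd(m,n)-1}\wind_kh_j.
\]
Exchanging the ends only changes the sign of the difference on each circle, so this is symmetric in $z$ and $w$. Since $k\gcd(m,n)=mn$, Lemma~\ref{l:pair} gives $i_\infty(z,w)\ge-\Omega(z,w)$.

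(2) Repeat the argument with $g=f$. The circle $j=0$ is the diagonal, and $h_0-\ep=-\ep$ has no zeros. The other $h_j$ have no zeros for large $s$, so the end is embedded, and $i_\infty(z)=-\sum_{j=1}^{m-1}\ell_j$. Thus $2\delta_\infty(z)$ is the number \eqref{e:defect}.
\end{proof}

Changing $\Phi$ multiplies strands and eigenvectors by one and the same loop in $U(1)$. The formulas just obtained therefore also show that $\delta_\infty(z,w)$ and $\delta_\infty(z)$ do not depend on $\Phi$.

\section{Global intersection theory}\label{s:global}

From now on we take the tubes around the finitely many asymptotic orbits to be disjoint. We take $R$ so large that only the ends \eqref{e:graph} enter the regions $s\ge R$ of these tubes.

\subsection{Positivity of the generalized intersection number}

\begin{proof}[Proof of Theorem~\ref{t:pos}]
We first check that $u$ and $v$ share no branch. Fix a component of each, and consider the set of points in the first at which the branch is also a branch of the second. This set is open by (L1). It is closed by (L2) and the properness of $v$. If it were nonempty, the image of the first component would lie in that of the second, and by symmetry the images would be equal.

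So every intersection is isolated and has positive index, and no strand of $u$ is a translate of a strand of $v$ over the same orbit. By Proposition~\ref{p:infty}(1), the ends of $u$ are disjoint from those of $v$ for large $R$, and $\delta_\infty(u,v)$ is a nonnegative integer. The intersections now lie in a compact set, so there are finitely many.

Form $v_\ep$ with a cutoff which is $0$ for $s\le R$ and $1$ for $s\ge R+1$. By compactness, for small $\ep$ it does not meet $u$ in the regions $R\le s\le R+1$. Counting on either side of these regions gives
\[
i^\Phi(u,v)=\inum(u,v)+\sum_{z,w}i_\infty(z,w).
\]
Adding $\sum\Omega(z,w)$ gives the formula. The last assertions follow because each intersection contributes positively to $\inum(u,v)$.
\end{proof}

\subsection{The adjunction formula}

The following fact is familiar. We include a proof because, for punctured curves, it is usually derived from asymptotic formulas.

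\begin{lemma}\label{l:simple}
A connected simple curve $u$ has distinct branches at distinct points.
\end{lemma}

\begin{proof}
Let $B$ be the set of branches of $u$. For each disk $u_0$ as in (L1), its germs at points near $0$ give a chart on $B$. These charts make $B$ a Riemann surface, Hausdorff by (L2). We have $u=u_B\circ\pi$, with $\pi:\dot\Sigma\to B$ holomorphic and onto, and $u_B$ a $J$-holomorphic map. It suffices to show that $u_B$ is a curve and that $\pi$ extends over the punctures, for then simplicity forces $\deg\pi=1$.

By Proposition~\ref{p:limit}, any two of the finitely many translates of strands of $u$ over a given orbit are equal or have eventually disjoint graphs. So outside a compact set $B$ is a finite disjoint union of half-cylinders. On an end asymptotic to $\gamma^m$ whose strand has minimal period $d$, the map $\pi$ is the quotient by $t\mapsto t+d$. This translation preserves the immersion $u$, so it is a holomorphic automorphism of order $m/d$ of a punctured disk. By averaging, it becomes a rotation in a holomorphic coordinate $x$ which agrees with the original one to first order at the puncture. Then $x^{m/d}$ is a coordinate on the end of $B$, identifying it with a punctured neighborhood of $0\in\C$. In this coordinate $\pi$ extends holomorphically and $u_B$ is asymptotic to $\gamma^d$.
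\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:adj}]
By Lemma~\ref{l:simple}, the strand at each puncture $z$ has minimal period $m_z$, and strands at different punctures over the same orbit are not translates of one another. Proposition~\ref{p:infty} shows that for large $R$ the ends are embedded and mutually disjoint, and that $\delta_\infty(u)$ is a nonnegative integer. The lemma together with (L1) and (L2) also shows that $u$ is locally injective, with isolated singular and double points. These lie in a compact set, so there are finitely many. Since $u$ is proper, $\delta(u)=0$ exactly when $u$ is an embedding.

Use (L3) to perturb $u$ near its singular points to an immersion $u'$. The algebraic number of double points of $u'$ is $\delta(u)$. Its tangent planes are complex for a structure on $u'^*TW$ which is close to $J$ and equal to $J$ on the ends. Let $N$ be the quotient line bundle. On an end, the frame formed by $(\partial_s,f_s)$ and $(0,1)$ is homotopic to $(X,\Phi\cdot1)$. Its first vector is tangent to the curve and points toward the puncture, and its second trivializes $N$. By the Poincar\'e--Hopf theorem,
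\begin{equation}\label{e:chern}
c_1^\Phi(u^*TW)=\chi(\Sigma)-\#\Gamma+c_1^\Phi(N).
\end{equation}

Choose a vector field along $u'$ which equals $(0,1)$ on the ends and projects to a section of $N$ transverse to zero. Displace $u'$ slightly along this field, so that each strand $f$ becomes $f+\ep$. The pair consisting of $u'$ and its displacement differs from $(u,u_\ep)$ by a compactly supported homotopy, so it has intersection number $i^\Phi(u,u)$. For small $\ep$, the intersections away from the ends arise from the zeros of the normal section and from the double points, the latter once for each ordering of the two sheets. Hence
\begin{equation}\label{e:reladj}
i^\Phi(u,u)=c_1^\Phi(N)+2\delta(u)+\sum_zi_\infty(z)+\sum_{z\ne w}i_\infty(z,w).
\end{equation}

Now add $\sum_{z,w}\Omega(z,w)$. By \eqref{e:d2}, the terms with $z\ne w$ become $\delta_\infty(z,w)$. Since $\Omega(z,z)=m_z\alpha_z$, equation \eqref{e:d1} gives
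\[
i_\infty(z)+\Omega(z,z)=2\delta_\infty(z)+\alpha_z+\cover_z-1.
\]
Using \eqref{e:chern} to eliminate $c_1^\Phi(N)$, we obtain
\[
[u]*[u]=c_1^\Phi(u^*TW)+\sum_z\alpha_z-\chi(\Sigma)+\cover(u)+2\delta(u)+2\delta_\infty(u).
\]
By \eqref{e:mu}, this is the stated formula.
\end{proof}

\begin{remark}
Nondegeneracy entered the analysis only to exclude $\kappa_0=0$ in Proposition~\ref{p:limit}. Suppose the orbits are allowed to be degenerate, while the curves are still assumed to converge in $C^1$ to orbit cylinders, and define $\alpha$ by the largest \emph{nonpositive} eigenvalue. Then the same proof gives both theorems, with the right side of \eqref{e:mu} in place of the left. On the other hand, the argument does not recover the asymptotic formulas of \cite{sie08}. These contain more information, which \cite[Section 5]{sie11} uses in its applications to $\R$-translates of curves.
\end{remark}

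\end{document}
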